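\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\BA}{\mathbb A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Gt}{\widetilde\Gamma}
\newcommand{\Bt}{\widetilde B^{2-2/p}_{q,p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\ }
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Uniform stabilization of Navier-Stokes equations in critical spaces by static tangential feedback, with sensors and actuators on one arbitrarily small patch}
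\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lasiecka, Priyasad and Triggiani stabilized any equilibrium of the 2D or 3D Navier-Stokes equations by a finite dimensional static feedback pair $\{v,u\}$, where $v$ acts tangentially on a small part $\Gt$ of the wall and $u$ acts parallel to the wall in a small collar $\omega$. Their feedback reads the velocity in the whole domain. We show that the measurements can be localized as sharply as the controls, with no observer and no memory, and that one member of the pair is enough. Every equilibrium is stabilized at any prescribed rate by a static linear law that senses and acts only in $\omega$, parallel to the wall. The least number of channels is the largest geometric multiplicity $K$ of the eigenvalues to be moved. A static law that only feeds the shear stress on $\Gt$ back to the tangential velocity on $\Gt$ exists if and only if two unique continuation properties hold. Then $K+1$ channels suffice, and $K$ may not. For a generic force in a smooth domain we prove these properties, and show that one tangential actuator, driven in proportion to one shear measurement, stabilizes every equilibrium, at every rate, from every patch. The initial perturbation has to be small only in a scale-critical Besov norm of negative order.
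\end{abstract}

\section{Introduction}

\subsection{Controlled Navier-Stokes equations and their equilibria}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded connected domain with $C^2$ boundary $\Gamma$ and outward normal $\nu$. Put $\rho(x)=\operatorname{dist}(x,\Gamma)$. A \emph{patch} $\Gt$ is a nonempty relatively open subset of $\Gamma$. A \emph{collar} $\omega$ on $\Gt$ is an open part of the inner tubular neighborhood of $\Gamma$ that contains the intersection of $\Omega$ with some ball centered on $\Gt$. Both may be as small as one likes. We study
\begin{equation}\label{NS}
\begin{aligned}
y_t-\nu_o\Delta y+(y\cdot\nabla)y+\nabla\pi&=f+u,\quad \dv y=0&&\text{in }(0,\infty)\times\Omega,\\
y&=v&&\text{on }(0,\infty)\times\Gamma,
\end{aligned}
\qquad y(0)=y_0 .
\end{equation}
The control $v$ is supported in $\Gt$ and is tangential: $v\cdot\nu=0$. The control $u$ is supported in $\omega$ and is tangential-like: $u\cdot\nabla\rho=0$.

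Throughout, $d<q<\infty$ and $f\in L^q(\Omega)$. We write $L^r_\sigma$ for the solenoidal fields in $L^r(\Omega)$ with zero normal trace, $\|\cdot\|_r$ for the norm, and $P$ for the Helmholtz projection. An \emph{equilibrium} is any stationary solution of \eqref{NS}, with $u=0$ and $v=0$, in the real space
\[
\cY=W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)\cap L^q_\sigma\subset C^1(\overline\Omega).
\]
Given an equilibrium $y_e$, set $L_ew=(y_e\cdot\nabla)w+(w\cdot\nabla)y_e$ and let $L_e^*$ be its formal transpose. The Oseen operator and its transpose are
\[
\cA=P(\nu_o\Delta-L_e),\qquad \cA_*=P(\nu_o\Delta-L_e^*),
\]
both with domain $W^{2,r}\cap W_0^{1,r}\cap L^r_\sigma$ in $L^r_\sigma$.

\subsection{The stabilization problem}

Main Theorem A of Lasiecka, Priyasad and Triggiani \cite{LPT} provides a finite dimensional static feedback pair $\{v,u\}$ that makes $y_e$ locally exponentially stable in
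\begin{equation}\label{besov}
\Bt=B^{2-2/p}_{q,p}(\Omega)\cap L^q_\sigma=\big(L^q_\sigma,\mathcal D(\cA)\big)_{1-1/p,\,p},\qquad 1<p<\frac{2q}{2q-1}.
\end{equation}
That theorem raises three questions.
\begin{enumerate}
\item Its controls are localized but its measurements are not. They are computed from the unstable spectral projection of $y-y_e$, which involves the velocity in all of $\Omega$. Can a \emph{static} feedback work with what it sees on $\omega$, or on $\Gt$?
\item Are both $v$ and $u$ needed? The preferred design has $u=0$. It depends on a unique continuation property for Oseen eigenfunctions which is left open in \cite[Appendix C]{LPT} even for $\Gt=\Gamma$.
\item The space \eqref{besov} is strictly smaller than the critical space $L^d_\sigma$. Is smallness in a scale-critical norm enough?
\end{enumerate}

\subsection{Main results}

\subsubsection{Preliminaries: collar laws and wall laws}

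Let $\cU_\omega$ be the space of real bounded fields $b$ that vanish outside $\omega$ and satisfy $b\cdot\nabla\rho=0$. Let $\cU_\Gamma$ be the space of real tangential fields in $C^2_c(\Gt)$. Whenever $\cU_\Gamma$ is used, we assume that $\Gamma$ is of class $C^3$. A \emph{collar law with $m$ channels} is
\begin{equation}\label{collar}
v=0,\qquad u=\sum_{j=1}^m\ell_{c_j}(y-y_e)\,b_j,\qquad \ell_c(z)=\int_\omega z\cdot c,\qquad b_j,c_j\in\cU_\omega .
\end{equation}
A \emph{wall law with $m$ channels} is
\begin{equation}\label{wall}
u=0,\qquad v=\sum_{j=1}^m\ell_{c_j}(y-y_e)\,b_j,\qquad \ell_c(z)=-\nu_o\int_{\Gt}\partial_\nu z\cdot c,\qquad b_j,c_j\in\cU_\Gamma .
\end{equation}
A wall law is a slip condition of finite rank on $\Gt$. It uses neither the pressure nor any interior information.

In both cases the linearized closed loop operator is
\[
\BA w=P(\nu_o\Delta w-L_ew+u),\qquad \mathcal D(\BA)=\{w\in W^{2,r}\cap L^r_\sigma:\ w|_\Gamma=v\},
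\]
where $u,v$ are given by the law with $w$ in place of $y-y_e$. Let $\BA_*$ be obtained by replacing $L_e$ with $L_e^*$ and exchanging $b_j$ with $c_j$. By Green's formula, $\int\BA w\cdot\psi=\int w\cdot\BA_*\psi$ on the respective domains.

\begin{definition}
Let $\gamma>0$ and $\Pi=\{s\in\mathbb C:\operatorname{Re}s\ge-\gamma\}$. A law \emph{stabilizes $y_e$ with rate $\gamma$} if, for every $1<r<\infty$, the set $\Pi$ lies in the resolvent set of $\BA$,
\begin{equation}\label{res}
(1+|s|)\|(s-\BA)^{-1}h\|_r+\|(s-\BA)^{-1}h\|_{W^{2,r}}\le C_r\|h\|_r,\qquad s\in\Pi,\ h\in L^r_\sigma,
\end{equation}
and the same holds for $\BA_*$.
\end{definition}

The consequence for the nonlinear problem is Theorem \ref{D}. We denote by $K$ the largest geometric multiplicity of the eigenvalues of $\cA$ in $\Pi$. If there are none, no control is needed, so we assume $K\ge1$.

\subsubsection{Statements}

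\begin{main}\label{A}
For every equilibrium $y_e$, every collar $\omega$ and every $\gamma>0$, there is a collar law with $K$ channels that stabilizes $y_e$ with rate $\gamma$. No collar law with fewer channels does so.
\end{main}

\begin{main}\label{B}
Let $\Gamma$ be of class $C^3$. Given $y_e$, $\Gt$ and $\gamma$, the following are equivalent.
\begin{itemize}
\item[(a)] Some wall law stabilizes $y_e$ with rate $\gamma$.
\item[(b)] Some wall law with $K+1$ channels does so.
\item[(c)] No eigenfunction $\varphi$ of $\cA$ or of $\cA_*$ with eigenvalue in $\Pi$ satisfies $\partial_\nu\varphi=0$ on $\Gt$.
\end{itemize}
Fewer than $K$ channels never suffice. There is an example in the disc where (c) holds and $K$ channels do not suffice.
\end{main}

\begin{main}\label{C}
Let $\Gamma$ be of class $C^\infty$, $d=2,3$. There is a dense $G_\delta$ set of forces $f\in L^q(\Omega)$ with the following property. For every equilibrium $y_e$, every patch $\Gt$ and every $\gamma>0$, there are $b,c\in\cU_\Gamma$ such that the one-channel law
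\[
u=0,\qquad v=\Big(\int_{\Gt}\partial_\nu(y-y_e)\cdot c\Big)\,b
\]
stabilizes $y_e$ with rate $\gamma$.
\end{main}

For $d<r<\infty$, let $[\,\cdot\,]_r$ be the norm of the critical space $B^{d/r-1}_{r,\infty}(\Omega)$, defined as the dual of $B^{1-d/r}_{r',1}(\Omega)$. By the Sobolev embedding, $[z]_r\le C\|z\|_d$.

\begin{main}\label{D}
Suppose a collar law or a wall law stabilizes $y_e$ with rate $\gamma$. Let $d<r<\infty$, and let $\cX$ be any of $L^d_\sigma$, $L^q_\sigma$, $\Bt$. There are $\varepsilon,C>0$ such that, if $y_0\in\cX$ and $[y_0-y_e]_r\le\varepsilon$, the closed loop system \eqref{NS} has a global solution with
\[
y-y_e\in C([0,\infty);\cX)\cap C((0,\infty);W^{2,q})\cap C^1((0,\infty);L^q_\sigma),
\]
\begin{equation}\label{decay}
\|y(t)-y_e\|_{\cX}\le Ce^{-\gamma t}\|y_0-y_e\|_{\cX},\qquad t\ge0 .
\end{equation}
It is unique among mild solutions in $C((0,\infty);L^r_\sigma)$ with $t^{(1-d/r)/2}\|y(t)\|_r\to0$ as $t\to0$. For a collar law and $\cX=\Bt$, also $y-y_e\in L^p(0,\infty;W^{2,q})\cap W^{1,p}(0,\infty;L^q_\sigma)$.
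\end{main}

\begin{rmk}
Theorems \ref{A} and \ref{D} have the hypotheses of \cite[Theorem A]{LPT} and give its well-posedness and decay conclusions. They add localized tangential sensors, remove $v$, and allow any rate. They also admit oscillating perturbations that are arbitrarily large in $L^d$.
\end{rmk}

\begin{rmk}[What is not proved]
The results are local, and we give no bound on the feedback gains or on $\varepsilon$. The proofs use that sensors and actuators share the same set; disjoint sets are not treated. Condition (c) is established for generic forces, not for all forces.
\end{rmk}

\subsection{Orientation}

The usual way to use partial measurements is a dynamic compensator. We first build one of a special form: the vector $\xi(t)\in\mathbb R^m$ of control amplitudes solves $Q(\frac d{dt})\xi=\ell_c(w)$, where $Q$ is an $m\times m$ matrix polynomial (Section \ref{S3}). A static law is the case $Q=I$.

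We then lower the degree of $Q$, one unit at a time and without changing $m$. To do so we add the same rapidly oscillating profiles to the actuators and to the sensors. They excite a thin layer of fluid whose response is nearly that of the selfadjoint Stokes system. With the right amplitude, this response takes over the role of the leading term of $Q$. The fluid itself thus supplies the memory of the compensator. The profiles are built in Section \ref{S4}, with no extra smoothness of $y_e$, and the degree is lowered in Section \ref{S5}.

Theorem \ref{C} is proved in Section \ref{S6}. If a spectral degeneracy persists under all perturbations of $y_e$, a certain family of vector fields is curl-free, and their Taylor expansions at the wall rule this out. Section \ref{S7} treats the nonlinear problem. Known results are collected in Appendix \ref{App}.

\subsection{Comparison with the literature}

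\noindent\textbf{State feedback.} Interior and tangential boundary feedbacks were constructed in \cite{BT} and \cite{BLT}. The pair $\{v,u\}$ is due to \cite{LT2}, and \cite{LPT} made $v$ finite dimensional for $d=3$. Badra and Takahashi \cite{BaTa} showed that, under Fattorini's unique continuation criterion, any rate is attained with $K$ real controls and not with fewer. All these laws use the full state. The point of Theorem \ref{A} is that the same count holds with static localized measurements.

\smallskip\noindent\textbf{Output feedback.} Finite dimensional compensators for parabolic systems are classical \cite{Cu}. For the Navier-Stokes equations see the observer in \cite{HHZ} and the recent work \cite{HHLZ}. The latter finds the optimal numbers of actuators and outputs for semiglobal stabilization of the state of rest. It allows disjoint regions, but its controllers have memory and depend on time. Static boundary-to-boundary feedback for scalar parabolic equations was studied in \cite{LT1}, under an additional invertibility condition verified on spheres and parallelepipeds. Proportional shear feedback enhances the stability of a channel flow at small Reynolds number \cite{BLK}. We know of no earlier static law with localized sensors for general Navier-Stokes equilibria.

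\smallskip\noindent\textbf{Purely tangential action.} In \cite{LPT} it is argued that $u$ cannot be dropped, on the basis of an example of \cite{FL}. That example concerns a local Cauchy problem, with no condition on $\Gamma\setminus\Gt$. Theorem \ref{C} shows that generically there is no obstruction. The closest earlier result is that of Barbu and Lasiecka \cite{BL}, who proved generic unique continuation for $d=2$ and $\Gt=\Gamma$. For genericity with respect to the domain in the Stokes case, see \cite{CKL}. Open loop controllability by tangential controls, obtained through the nonlinear term, is proved in \cite{HLZZ}.

\smallskip\noindent\textbf{Borrowed methods.} The zero-mean conditions in Section \ref{S4} are in the spirit of the low rank estimates of \cite{BH}. The passage from equilibria to forces follows \cite{FT}. Section \ref{S7} is Kato's method \cite{Ka} in the Besov form of \cite{Ca}.

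\section{Abstract model of the linearized problem: reduction to the zeros of a determinant}\label{S2}

We treat the collar and the wall together, writing $\cU$ for $\cU_\omega$ or $\cU_\Gamma$. Function spaces are complexified. The pairing $\ip{w}{\psi}=\int_\Omega w\cdot\psi$ is bilinear, and $\|\cdot\|=\|\cdot\|_2$. Our comparison operator is the shifted Stokes operator $\cA_0=\nu_oP\Delta-\gamma$, which has no spectrum in $\Pi$. Fix $s_0>0$ so large that
\[
A=s_0-\cA,\qquad A_*=s_0-\cA_*,\qquad A_0=s_0-\cA_0
\]
are coercive on $H^1_0$. Put $\zeta=s-s_0$, $R(s)=(s-\cA)^{-1}$ and $R_*(s)=(s-\cA_*)^{-1}$.

\subsection{Responses and transfer functions}

For $s\notin\sigma(\cA)$, let $X_b(s)$ be the solenoidal solution of
\[
\begin{aligned}
(s-\nu_o\Delta+L_e)X+\nabla\pi&=b,& X|_\Gamma&=0&&\text{(collar)},\\
(s-\nu_o\Delta+L_e)X+\nabla\pi&=0,& X|_\Gamma&=b&&\text{(wall)}.
\end{aligned}
\]
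Define $X_b^*(s)$ and $X_b^0(s)$ by replacing $L_e$ with $L_e^*$ and with $\gamma I$. The three values at $s_0$ are written $x_b$, $x_b^*$, $x_b^0$. Wall profiles are tangential, so the pressure drops out of Green's formula. For $h\in L^2_\sigma$ we obtain
\begin{equation}\label{green}
\begin{gathered}
\ell_c(R(s)h)=\ip{h}{X_c^*(s)},\qquad \ell_b(R_*(s)h)=\ip{X_b(s)}{h},\\
G_{cb}(s):=\ell_c(X_b(s))=\ell_b(X_c^*(s)).
\end{gathered}
\end{equation}
Subtracting equations gives
\begin{equation}\label{resid}
X_b(s)-X_b(s')=(s'-s)R(s)X_b(s'),\qquad X_b-X_b^0=-R(s)P(L_e-\gamma)X_b^0 .
\end{equation}
In particular $X_b(s)=AR(s)x_b$. With $G^0_{cb}=\ell_c(X^0_b)$, it follows that
\begin{equation}\label{Gid}
G_{cb}(s)-G_{cb}(s')=(s'-s)\ip{X_b(s')}{X_c^*(s)},\qquad G_{cb}-G^0_{cb}=-\ip{(L_e-\gamma)X_b^0}{X_c^*}.
\end{equation}
For large $s\in\Pi$ we have
\begin{equation}\label{bounds}
\begin{aligned}
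&\text{collar:}&&|s|\|X_b\|_r+\|X_b\|_{W^{2,r}}\le C\|Pb\|_r,&&G_{cb}=O(|s|^{-1});\\
&\text{wall:}&&\|X_b\|_r\le C|s|^{-\frac1{2r}}\|b\|_{L^r(\Gamma)},\quad \|X_b\|_{W^{2,r}}=O(|s|^{1-\frac1{2r}}),&&G_{cb}=O(|s|^{1/2}).
\end{aligned}
\end{equation}
The first line is \eqref{A1}. In the second, the first bound follows by duality from \eqref{green}, \eqref{A1} and \eqref{A2}. The next follows from stationary regularity, and the last from \eqref{A2} with $r=2$. The same bounds hold for $X^*$ and $X^0$.

\subsection{Stable triples}

Let $P_N$ be the Riesz projection of $\cA$ for the eigenvalues in $\Pi$, let $W_N$ be its range, of dimension $N$, and put $\cA_N=\cA|_{W_N}$ and $\chi_N(s)=\det(s-\cA_N)$. Define $P_N^*$ and $W_N^*$ in the same way for $\cA_*$.

For $b,c\in\cU^m$, we regard $X_b$ as a row, $\ell_c$ as a column, and $G=G_{cb}$ as an $m\times m$ matrix. Set $B_N=AP_Nx_b$ and $C_N=\ell_c|_{W_N}$. Then
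\begin{equation}\label{split}
G(s)=C_N(s-\cA_N)^{-1}B_N+G_+(s),\qquad \ip{B_N\xi}{\psi}=\xi\cdot\ell_b(\psi)\quad(\psi\in W_N^*),
\end{equation}
where $G_+=\ell_c((I-P_N)X_b)$ is holomorphic near $\Pi$.

\begin{definition}
A \emph{triple} $(Q,b,c)$ of size $m$ and degree $k$ consists of $b,c\in\cU^m$ and a real $m\times m$ matrix polynomial $Q$ of degree $k$ with invertible leading coefficient. It is \emph{stable} if
\begin{equation}\label{det}
\fd(s):=\det\begin{pmatrix}s-\cA_N&-B_N\\-C_N&Q(s)-G_+(s)\end{pmatrix}=\chi_N(s)\det\big(Q(s)-G(s)\big)
\end{equation}
has no zero in $\Pi$.
\end{definition}

Multiplying $Q$ and $\ell_c$ on the left by the same real invertible matrix preserves stability. So $Q$ can always be taken monic.

\begin{lemma}\label{closed}
Consider the law with profiles $b,c$. The eigenvalues of $\BA$ in $\Pi$ are the zeros in $\Pi$ of $\fd$ for the triple $(I,b,c)$. Suppose there are none and, in the wall case, that
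\begin{equation}\label{infty}
(I-G(s))^{-1}=O(|s|^{-1/2})\quad\text{as }|s|\to\infty\text{ in }\Pi .
\end{equation}
Then the law stabilizes $y_e$ with rate $\gamma$.
\end{lemma}

\begin{proof}
The equation $(s-\BA)w=h$ means $\zeta w+A(w-x_b\xi)=h$ with $\xi=\ell_c(w)$. Its component along $I-P_N$ is
\[
(I-P_N)w=R(s)(I-P_N)h+(I-P_N)X_b(s)\xi,
\]
where both terms are holomorphic near $\Pi$. What remains is a linear system for $(P_Nw,\xi)$ whose matrix is the one in \eqref{det}. This proves the first claim. It also proves \eqref{res} on bounded parts of $\Pi$ when $\fd$ has no zero there. For large $s$,
\begin{equation}\label{krein}
(s-\BA)^{-1}h=R(s)h+X_b(s)(I-G(s))^{-1}\ip{h}{X_c^*(s)} .
\end{equation}
Now \eqref{res} follows from \eqref{bounds}. In the wall case we also use \eqref{infty}, and the powers of $|s|$ add up to $(1-\frac1{2r})-\frac12-\frac1{2r'}=0$. The transfer matrix of $\BA_*$ is $G^T$, so the same argument applies to it.
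\end{proof}

\section{Stabilization of the linearized problem by a polynomial compensator with $K$ or $K+1$ channels}\label{S3}

Call a field $w$ \emph{invisible} if $\ell_c(w)=0$ for all $c\in\cU$. For $w\in\mathcal D(\cA)$ the vector $\partial_\nu w$ is tangential. So in the wall case, $w$ is invisible exactly when $\partial_\nu w=0$ on $\Gt$. We use three conditions.
\begin{itemize}
\item[(H)] No eigenfunction of $\cA$ with eigenvalue in $\Pi$ is invisible.
\item[(H$_*$)] No eigenfunction of $\cA_*$ with eigenvalue in $\Pi$ is invisible.
\item[(I)] No nonzero finite sum of generalized eigenfunctions of $\cA$ is invisible.
\end{itemize}

Under (H$_*$) there is $b\in\cU^K$ with $(\cA_N,B_N)$ controllable, as in \cite{BaTa}. Indeed, on each of the finitely many eigenspaces of $\cA_*$ concerned, some $b\in\cU^K$ makes $\ell_b$ injective. On the real span of these finitely many tuples, each injectivity condition holds outside the zero set of a nonzero polynomial. Hence one $b$ satisfies them all, and \eqref{split} and the Hautus test apply. Likewise, (H) gives $c\in\cU^K$ with $(C_N,\cA_N)$ observable.

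\subsection{In a collar the three conditions always hold}

\begin{lemma}\label{gauge}
There is a ball $\cB_0$ centered on $\Gt$ such that, for each real $h\in C_c^\infty(\Omega\cap\cB_0)$, some $b\in\cU_\omega$ has $Pb=Ph$. Conditions (H), (H$_*$) and (I) hold for $\cU=\cU_\omega$.
\end{lemma}

\begin{proof}
Take a cylinder $\{x'-t\nu(x'):x'\in\Gamma_0,\ 0<t<t_0\}\subset\omega$, and a ball $\cB_0$ such that the cylinder contains $\Omega\cap\cB_0$. The function $\phi(x',t)=-\int_t^{t_0}(h\cdot\nabla\rho)(x',\tau)\,d\tau$, extended by zero, belongs to $C^1(\overline\Omega)$. Then $b=h-\nabla\phi\in\cU_\omega$.

Consequently an invisible solenoidal field vanishes on $\Omega\cap\cB_0$. Let $W$ be a finite sum of generalized eigenspaces of $\cA$, and let $Z\subset W$ consist of the fields that vanish on $\Omega\cap\cB_0$. If $w\in Z$, then $\cA w$ is a gradient there. Also $\cA w\in W$ vanishes on $\Gamma$. Its extension by zero is therefore curl-free and solenoidal in $\cB_0$, hence harmonic. Since it vanishes on an open part of $\cB_0$, it vanishes in $\cB_0$. Thus $\cA Z\subset Z$. If $Z\ne0$, it contains an eigenfunction, contrary to Theorem \ref{UC}. The same proof applies to $\cA_*$.
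\end{proof}

\subsection{Two constructions of stable triples}

Fix a real number $a<-\gamma$ outside $\sigma(\cA)$.

\begin{prop}\label{sizeK}
Under (H$_*$) and (I) there is a stable triple of size $K$ and positive degree.
\end{prop}

\begin{proof}
Choose $b\in\cU^K$ as above. By pole placement \cite{Za}, there is a real $F:W_N\to\mathbb C^K$ such that $\cA_N+B_NF$ has no eigenvalue in $\Pi$. Let $r_0$ be the spectral radius of $\cA_N-a$. Let $P'$ be the Riesz projection for all eigenvalues with $|\lambda-a|\le r_0$, and let $W'\supset W_N$ be its range.

By (I), every real functional on $W'$ is the restriction of some $\ell_c$. So there is a real map $J$ into $W_N$ whose coordinates are of the form $\ell_c$ and which equals $P_N$ on $W'$. For $n\ge1$, define $c\in\cU^K$ by $\ell_c=F(\cA_N-a)^nJ$. Then
\[
\ell_c(\cA-a)^{-n}=FP_N+E_n,\qquad E_n=F(\cA_N-a)^nJ(\cA-a)^{-n}(I-P').
\]
The operator $J(\cA-a)^{-1}$ is bounded on $L^2_\sigma$, and $(\cA-a)^{-1}(I-P')$ has spectral radius less than $1/r_0$. Hence $\|E_n\|\to0$.

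By \eqref{resid}, $(s-a)(\cA-a)^{-1}X_b(s)=X_b(s)-X_b(a)$. Iterating this identity, we see that the monic polynomial
\[
Q(s)=(s-a)^nI+\sum_{j=0}^{n-1}(s-a)^j\,\ell_c\big((\cA-a)^{-j}X_b(a)\big)
\]
satisfies $Q-G=(s-a)^n[I-(FP_N+E_n)X_b(s)]$. Therefore
\[
\fd(s)=(s-a)^{nK}\det\begin{pmatrix}s-\cA_N&-B_N\\-F&I-E_n(I-P_N)X_b(s)\end{pmatrix}.
\]
With $E_n$ replaced by $0$, this matrix has a uniformly bounded inverse on $\Pi$. Since $(I-P_N)X_b$ is bounded on $\Pi$, the triple is stable for large $n$.
\end{proof}

\begin{prop}\label{sizeK1}
Under (H) and (H$_*$) there is a stable triple of size $K+1$ and positive degree.
\end{prop}

\begin{proof}
\step{Step 1.} Choose $b,c\in\cU^K$ so that $(\cA_N,B_N,C_N)$ is controllable and observable. The observer construction \cite{Za} gives a real compensator $(A_c,B_c,C_c)$ of order $N\ge K$ such that $\left(\begin{smallmatrix}\cA_N&B_NC_c\\B_cC_N&A_c\end{smallmatrix}\right)$ has no eigenvalue in $\Pi$. After a small perturbation, $C_cB_c$ is invertible. Take as a basis the columns of $B_c$ followed by a basis of $\ker C_c$, and replace $b$ by $b\,C_cB_c$. We obtain real matrices $D,A_1,B_1,C_1$ such that
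\begin{equation}\label{three}
\begin{pmatrix}s-\cA_N&-B_N&0\\-C_N&s-D&-C_1\\0&-B_1&s-A_1\end{pmatrix}
\end{equation}
is invertible on $\Pi$. We shall use the following fact three times. If a continuous matrix function $sI+O(1+|s|^{1/2})$ is invertible on $\Pi$, it remains so after any perturbation bounded by $\epsilon(1+|s|)$ with $\epsilon$ small.

\step{Step 2.} The function $G_+(s)/(s-a)$ is holomorphic near $\Pi$ and tends to zero at infinity. The map $s\mapsto1/(s-a)$ sends $\Pi\cup\{\infty\}$ onto a closed disc. By polynomial approximation on this disc, for any $\epsilon>0$ there is a real matrix polynomial $\widetilde G$ in $1/(s-a)$ with $|\widetilde G-G_+|\le\epsilon|s-a|$ on $\Pi$. Add $\widetilde G-G_+$ to the central block of \eqref{three}.

Next write $\widetilde G=D_2-C_2(s-A_2)^{-1}B_2$ with real matrices and $\sigma(A_2)=\{a\}$. Absorb $D_2$ into $D$, and append $A_2,B_2,C_2$ to $A_1,B_1,C_1$. This multiplies the determinant by a power of $s-a$. For the new data, \eqref{three} with central block $s-D-G_+(s)$ is thus invertible on $\Pi$.

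Let $n\ge1$ be the size of $A_1$. Perturb $A_1$ so that its eigenvalues are simple. Then multiply $C_N$ and $G_+$ by $\phi(s)=(1+\epsilon s)^{1-n}$ with a new small $\epsilon$. This is allowed, because $\phi$ stays bounded on $\Pi$ and tends to $1$ locally uniformly as $\epsilon\to0$. Taking Schur complements, we find that
\begin{equation}\label{schur}
\chi_N\,\chi_1\det(\Phi-\phi G)\ne0\ \text{ on }\Pi,\qquad \chi_1=\det(s-A_1),\quad \Phi=s-D-C_1(s-A_1)^{-1}B_1 .
\end{equation}

\step{Step 3.} The poles of $\Phi/\phi$ are simple, lie among the $n$ zeros of $\chi_1$, and have residues of rank at most one. By Lagrange interpolation, there are real polynomial vectors $\mathsf u,\mathsf v$ of degree less than $n$ such that $Q_1=\Phi/\phi+\mathsf u\mathsf v^T/\chi_1$ has no poles. Then $Q_1$ is a polynomial with leading term $\epsilon^{n-1}s^nI$. Put
\[
Q=\begin{pmatrix}Q_1&\mathsf u\\ \mathsf v^T&\chi_1\end{pmatrix}.
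\]
The triple $(Q,(b,0),(c,0))$ has degree $n$, and its determinant is $\fd=\chi_N\chi_1\det(\Phi/\phi-G)$. It is stable by \eqref{schur}.
\end{proof}

\section{Localized profiles that excite only frequencies of a prescribed large size}\label{S4}

\begin{prop}\label{fast}
Let $m,k\ge1$. For every large $\Lambda$ there is an $m$-dimensional subspace $\mathcal G_\Lambda\subset\cU$, on which $g\mapsto x^0_g$ is injective, with the following properties. If $g$ belongs to its complexification, then $\ell_g=0$ on $W_N+W_N^*$. If moreover $\|x_g^0\|=1$, then
\begin{gather}
\|A^{-j}x_g\|+\|A_*^{-j}x_g^*\|+\|A_0^{-j}x_g^0\|\le C\Lambda^{-j}\quad(0\le j\le k),\qquad \|x_g^0\|_{H^1}\le C\Lambda^{1/2},\label{F1}\\
\|Pg\|\le C\Lambda\quad\text{(collar)},\qquad C^{-1}\Lambda^{1/4}\le\|g\|_{L^2(\Gamma)}\le C\Lambda^{1/4}\quad\text{(wall)}.\label{F2}
\end{gather}
The constant $C$ is independent of $\Lambda$ and $g$.
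\end{prop}

\begin{proof}
Put $\delta=\Lambda^{-1/2}$. Let $w_j$, $0\le j\le k$, stand for any one of the three sequences $A^{-j}x_g$, $A_*^{-j}x_g^*$, $A_0^{-j}x_g^0$. The conditions below are imposed on all three. We always add the at most $2N$ real conditions $\ell_g=0$ on $W_N+W_N^*$.

\step{Step 1: the collar.} Only $Pg$ matters, so by Lemma \ref{gauge} we may work with solenoidal $g\in C_c^\infty(\Omega\cap\cB_0)$. Require each $w_j$, extended by zero, to have mean zero on every cube of a grid of mesh $\delta$. These are $O(\delta^{-d})$ real linear conditions on $g$.

Consider the span of disjoint translates of one solenoidal bump rescaled to size $\epsilon\delta$. Its dimension can be taken of order $(\epsilon\delta)^{-d}$. For a small fixed $\epsilon$, the conditions therefore hold on an $m$-dimensional subspace. On this subspace $\|A_0g\|\le C\Lambda\|g\|$. Hence $\|g\|^2=\ip{x_g^0}{A_0\bar g}\le C\Lambda\|g\|$, which is \eqref{F2}.

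Put $w_{-1}=g$. Poincar\'e's inequality gives $\|w_j\|\le C\delta\|\nabla w_j\|$, and coercivity gives $\|\nabla w_j\|^2\le C\|w_j\|\|w_{j-1}\|$. Thus $\|w_j\|\le C\Lambda^{-1}\|w_{j-1}\|$, and \eqref{F1} follows.

\step{Step 2: the wall, choice of the subspace.} Put $\varrho=\max(\rho,\delta)$, and let $\eta>0$ be small. By Vitali's lemma, cover $\Omega$ with bounded overlap by cells $O_i$ of diameter comparable to $\eta\varrho$ on $O_i$. Each cell is either a ball in $\Omega$ or the intersection of $\Omega$ with a ball centered on $\Gamma$. In particular it is star-shaped with respect to a ball of comparable size. All these constants are independent of $\eta$ and $\delta$. The number of cells is at most
\[
C\int_\Omega(\eta\varrho)^{-d}\le C\eta^{-d}\delta^{1-d}.
\]
Now put $w_{-1}=0$. With $L$ equal to $L_e$, $L_e^*$ or $\gamma I$, we have
\[
(s_0-\nu_o\Delta+L)w_j+\nabla\pi_j=w_{j-1},\qquad w_0|_\Gamma=g,\qquad w_j|_\Gamma=0\quad(j\ge1),
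\]
where $\int_\Omega\pi_j=0$. Require $w_j$ and $\pi_j$ to have mean zero on every cell. Take $g$ in the span of about $(\epsilon\delta)^{1-d}$ disjoint tangential bumps of size $\epsilon\delta$ in a chart of $\Gt$. If $\epsilon$ is small in terms of $\eta$, the conditions hold on an $m$-dimensional subspace. There $\|g\|_{H^1(\Gamma)}\le C\delta^{-1}\|g\|_{L^2(\Gamma)}$, and so
\begin{equation}\label{inverse}
\|g\|_{H^{1/2}(\Gamma)}\le C\delta^{-1/2}\|g\|_{L^2(\Gamma)}.
\end{equation}

\step{Step 3: the wall, weighted estimates.} Let $1\le M\le2k+1$. On each cell, apply Poincar\'e's inequality to $w_j$ and \eqref{A3} to $\pi_j$. Summing, we get
\begin{equation}\label{poinc}
\|\varrho^{M-1}w_j\|\le C\eta\|\varrho^M\nabla w_j\|,\qquad
\|\varrho^M\pi_j\|\le C\|\varrho^M\nabla w_j\|+C\|\varrho^{M+1}w_{j-1}\|,
\end{equation}
with $C$ independent of $\eta$ and $\delta$. Test the equation with $\phi\bar w_j$, where $\phi=\varrho^{2M}$ for $j\ge1$ and $\phi=\varrho^{2M}-\delta^{2M}$ for $j=0$. This test field vanishes on $\Gamma$, and $|\nabla\phi|\le2M\varrho^{2M-1}$. By \eqref{poinc},
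\[
\int_\Omega\phi|\nabla w_j|^2\le C\eta\,\|\varrho^M\nabla w_j\|\big(\|\varrho^M\nabla w_j\|+\|\varrho^{M+1}w_{j-1}\|\big).
\]
Fix $\eta$ so small that the first term on the right can be absorbed. Then
\[
\|\varrho^M\nabla w_0\|\le C\delta^M\|\nabla w_0\|,\qquad \|\varrho^M\nabla w_j\|\le C\|\varrho^{M+1}w_{j-1}\|\quad(j\ge1).
\]
Alternating these bounds with \eqref{poinc} gives
\begin{equation}\label{chain}
\|w_j\|\le C\|\varrho^{2j}w_0\|\le C\delta^{2j+1}\|\nabla w_0\|\le C\delta^{2j+1}\|g\|_{H^{1/2}(\Gamma)} .
\end{equation}
If $\|x_g^0\|=1$, then $\|g\|_{L^2(\Gamma)}^2\le C\|x^0_g\|_{H^1}\le C\|g\|_{H^{1/2}(\Gamma)}$ by \eqref{A2}. With \eqref{inverse}, this gives $\|g\|_{L^2(\Gamma)}\le C\delta^{-1/2}$ and $\|g\|_{H^{1/2}(\Gamma)}\le C\delta^{-1}$. Hence \eqref{F1} follows from \eqref{chain}. Finally, \eqref{chain} for $w_0=x^0_g$ and \eqref{inverse} give $1\le C\delta^{1/2}\|g\|_{L^2(\Gamma)}$.
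\end{proof}

\section{From a polynomial compensator to a static law with the same number of channels. Proofs of Theorems \ref{A} and \ref{B}}\label{S5}

\subsection{Lowering the degree}

\begin{thm}\label{descent}
If there is a stable triple of size $m$ and positive degree, then some law with $m$ channels stabilizes $y_e$ with rate $\gamma$.
\end{thm}

\begin{proof}
Let $(Q,b,c)$ be stable, with $Q$ monic of degree $k\ge1$. We construct a stable triple of degree $k-1$. Set
\[
\theta(s)=\frac{\Lambda}{\Lambda+|s|},\qquad
\kappa=\begin{cases}1&\text{collar},\\ 1/4&\text{wall},\end{cases}\qquad
\iota=\begin{cases}1/2&\text{wall and }k=1,\\ 1&\text{otherwise}.\end{cases}
\]
Constants are independent of $\Lambda$ and of $s\in\Pi$.

\step{Step 1: the new triple.} For $F$ holomorphic near $s_0$, write $F=\tau_kF+\zeta^kT_kF$, where $\tau_kF$ is the Taylor polynomial of degree $k-1$ at $s_0$. By \eqref{Gid} and the identity $X_c^*(s)=x_c^*-\zeta A_*^{-1}X_c^*(s)$, induction on $k$ gives
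\begin{equation}\label{Tk}
T_kG_{cb}(s)=(-1)^k\ip{A^{1-k}x_b}{X_c^*(s)}=(-1)^k\ip{X_b(s)}{A_*^{1-k}x_c^*}.
\end{equation}
Let $g=(g_1,\dots,g_m)$ be a basis of $\mathcal G_\Lambda$, to be normalized in Step 3. Define
\[
\hat b=b+\Lambda^{\frac{k-1}2}g,\qquad \hat c=c+(-1)^{k-1}\Lambda^{\frac{k-1}2}g,\qquad \hat G=G_{\hat c\hat b},\qquad
\hat Q=Q-\zeta^kI+\tau_k(\hat G-G).
\]
The polynomial $\hat Q$ is real, of degree at most $k-1$, and
\begin{equation}\label{new}
\hat Q-\hat G=Q-G+\zeta^k(H-I),
\end{equation}
where
\[
H=(-1)^k\Lambda^{k-1}T_kG_{gg}-\Lambda^{\frac{k-1}2}\big(T_kG_{cg}+(-1)^{k-1}T_kG_{gb}\big).
\]
Since $\ell_g=0$ on $W_N+W_N^*$, we have $P_Nx_g=0$ and $P_N^*x_g^*=0$. So $B_N$ and $C_N$ are unchanged, and $X_g$, $X_g^*$, $H$ are holomorphic near $\Pi$. We compare $H$ with
\[
H^0=(-1)^k\Lambda^{k-1}T_kG^0_{gg}.
\]
In the scalar estimates below, $g$ denotes one element of the complexification of $\mathcal G_\Lambda$ with $\|x^0_g\|=1$.

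\step{Step 2: bounds on the responses.} For $Z=X_g$, $X_g^*$ or $X_g^0$, and $0\le j\le k$,
\begin{equation}\label{Z}
\|\partial_s^jZ\|\le C(\Lambda+|s|)^{-j}\theta^\kappa,\qquad \|\partial_s^jX_g^0\|_{H^1}\le C(\Lambda+|s|)^{\frac12-j}\theta^{1/4}.
\end{equation}
Indeed, $(-1)^j\partial_s^jX_g/j!=(AR(s))^{j+1}A^{-j}x_g=R(s)^jX_g(s)$. For $|s|\le\Lambda$, use the first expression, \eqref{F1}, and the boundedness of $AR(s)(I-P_N)$ on $\Pi$. For $|s|\ge\Lambda$, use the second, with \eqref{bounds} and \eqref{F2}. The other two responses are treated alike.

For $j\ge1$, the field $w=\partial_s^jX_g^0\in\mathcal D(A_0)$ solves $(\zeta+A_0)w=-j\partial_s^{j-1}X_g^0$. Testing with $\bar w$ gives the $H^1$ bound. For $j=0$, integrate the bound for $j=1$ along the segment from $s_0$ to $s$ and use \eqref{F1}.

\step{Step 3: the Stokes term.} Let $\mathsf m$ be the spectral measure of $x^0_g$ for the selfadjoint operator $A_0$. It is a probability measure, carried by $\mu>s_0+\gamma$. By \eqref{F1} and \eqref{Z},
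\[
\int\mu^{-j}d\mathsf m\le C\Lambda^{-j}\quad(0\le j\le k),\qquad \int\Big(\frac{\mu}{\mu+t}\Big)^2d\mathsf m=\|X^0_g(s_0+t)\|^2\le C\Big(\frac\Lambda t\Big)^{2\kappa}.
\]
Hence $\mathsf m([\Lambda/C,C\Lambda])\ge\frac12$ for a large $C$. By \eqref{Tk}, the sesquilinear form of $H^0(s)$ at $g$ equals
\[
\mathsf h(s)=\int\Big(\frac\Lambda\mu\Big)^{k-1}\frac{\mu}{\mu+\zeta}\,d\mathsf m(\mu).
\]
In particular $C^{-1}\le\mathsf h(s_0)\le C$. Choose the real basis so that $H^0(s_0)=I$. Then $\|\sum\xi_ix^0_{g_i}\|$ is comparable to $|\xi|$.

For $s\in\Pi$ we have $|\mu+\zeta|\ge\mu/C$, so $|\mathsf h(s)-\mathsf h(s_0)|\le C|\zeta|/\Lambda$. For fixed $s$, the numbers $1/(\mu+\zeta)$ lie in one quadrant. Therefore
\[
|\mathsf h(s)|\ge2^{-1/2}\,\mathsf h(s_0+|\zeta|)\ge\theta/C .
\]
When $\iota=1/2$ we need more. For real $s\ge s_0$, Green's formula, \eqref{A2} and \eqref{F2} give
\[
-G^0_{\bar gg}(s)=(s+\gamma)\|X_g^0\|^2+\nu_o\|\nabla X_g^0\|^2\ge C^{-1}s^{1/2}\|g\|_{L^2(\Gamma)}^2\ge C^{-1}(s\Lambda)^{1/2}.
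\]
On the other hand $|G^0_{\bar gg}(s_0)|\le C\Lambda$ by \eqref{F1}. Thus
\[
t\,\mathsf h(s_0+t)=G^0_{\bar gg}(s_0)-G^0_{\bar gg}(s_0+t)\ge C^{-1}(t\Lambda)^{1/2}
\]
once $t/\Lambda$ is large. In all cases we have shown that
\begin{equation}\label{H0}
|H^0(s)-I|\le C|\zeta|/\Lambda,\qquad |H^0(s)^{-1}|\le C\theta^{-\iota}\qquad(s\in\Pi).
\end{equation}

\step{Step 4: the Oseen correction.} Let $F$ be an entry of $G_{gg}-G^0_{gg}$. By \eqref{Gid}, \eqref{Z} and Leibniz's rule, $|F^{(k)}|\le C\Lambda^{1/2-k}\theta^{k+\kappa-1/4}$. Taylor's formula on the convex set $\Pi$ gives
\[
\Lambda^{k-1}|T_kF|\le C\Lambda^{-1/2}\int_0^1\Big(1+\frac{t|\zeta|}\Lambda\Big)^{-(k+\kappa-1/4)}dt\le C\Lambda^{-1/2}\theta^\iota .
\]
Here we used that $k+\kappa-\frac14$ exceeds $1$ when $\iota=1$ and equals $1$ when $\iota=\frac12$.

\step{Step 5: the mixed terms.} We treat $G_{cg}$; the term $G_{gb}$ is symmetric. In \eqref{Tk} and \eqref{Gid} we may replace $X_c^*$ by $(I-P_N^*)X_c^*$, whose norm on $\Pi$ is at most $C(1+|s|)^{-\kappa}$.

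Let $k\ge2$. We have $\ip{A^{1-k}x_g}{X_c^*}=\ip{A^{2-k}x_g}{R_*(s)(I-P_N^*)x_c^*}$. Estimating each side by \eqref{F1} gives
\[
\Lambda^{\frac{k-1}2}|T_kG_{cg}|\le C\Lambda^{-\frac{k-1}2}\min\Big(1,\frac{\Lambda}{1+|s|}\Big)\le C\Lambda^{-1/2}\theta .
\]
Let $k=1$. In the collar case, $|T_1G_{cg}|\le C(1+|s|)^{-1}$. In the wall case, average $\partial_sG_{cg}=-\ip{X_g}{X_c^*}$ over the segment from $s_0$ to $s$. By \eqref{Z}, this gives $|T_1G_{cg}|\le C\theta^{1/4}(1+|s|)^{-1/4}$. In both cases
\[
\theta^{-\iota}|T_1G_{cg}|\le C\big(\Lambda^{-1}+(1+|s|)^{-1}\big)^\kappa .
\]
Moreover, $x_g\rightharpoonup0$ as $\Lambda\to\infty$, since $x_g$ is bounded and $A^{-1}x_g\to0$. By \eqref{Tk}, $T_1G_{cg}\to0$ uniformly on bounded parts of $\Pi$. Together with Step 4, this proves for every $k$ that
\begin{equation}\label{HH0}
\sup_\Pi\theta^{-\iota}|H-H^0|\longrightarrow0\qquad(\Lambda\to\infty).
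\end{equation}

\step{Step 6: conclusion.} By \eqref{H0} and \eqref{HH0}, $H\to I$ locally uniformly, and $|H^{-1}|\le C\theta^{-\iota}$ for large $\Lambda$. By \eqref{new} and \eqref{bounds}, for large $s$,
\[
\zeta^{-k}(\hat Q-\hat G)=H+O(|s|^{-\iota}),
\]
with a remainder independent of $\Lambda$. Note that $|s|^{-1}\theta^{-1}=\Lambda^{-1}+|s|^{-1}$. Hence there is $L_0$ such that, for $\Lambda\ge L_0$ and $|s|\ge L_0$, we have $\chi_N(s)\ne0$ and
\begin{equation}\label{final}
|(\hat Q-\hat G)^{-1}|\le C|s|^{-k}\theta^{-\iota}.
\end{equation}
On $\Pi\cap\{|s|\le L_0\}$, the new matrix in \eqref{det} converges uniformly to the old one. Fix $\Lambda$ large. The new determinant then has no zero in $\Pi$.

If $\iota=1$, then $\hat G=o(|s|^{k-1})$ by \eqref{bounds}, while \eqref{final} is $O(|s|^{1-k})$. So the coefficient of $s^{k-1}$ in $\hat Q$ is invertible, and $(\hat Q,\hat b,\hat c)$ is a stable triple of degree $k-1$. If $\iota=1/2$, then $\hat Q$ is constant and $(\hat Q-\hat G)^{-1}=O(|s|^{-1/2})$. A small perturbation makes $\hat Q$ invertible, and it preserves this bound and the absence of zeros.

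After $k$ such steps, normalize $Q=I$ and apply Lemma \ref{closed}.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

\noindent\textbf{Sufficiency.} The law in Theorem \ref{A} comes from Lemma \ref{gauge}, Proposition \ref{sizeK} and Theorem \ref{descent}. In Theorem \ref{B}, condition (c) is the conjunction of (H) and (H$_*$). So (c) implies (b) by Proposition \ref{sizeK1} and Theorem \ref{descent}. Clearly (b) implies (a).

\smallskip\noindent\textbf{Necessity.} Let $\lambda\in\Pi$ be an eigenvalue of $\cA$. If $\ell_c$ annihilates an eigenfunction of $\cA$ for $\lambda$, the matrix in \eqref{det} has a right null vector at $\lambda$. If $\ell_b$ annihilates an eigenfunction of $\cA_*$ for $\lambda$, it has a left null vector, by \eqref{split}. In either case $\lambda$ is an eigenvalue of $\BA$, by Lemma \ref{closed}. One of these cases occurs if $m<K$, or if (c) fails.

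\smallskip\noindent\textbf{An example that needs $K+1$ channels.} Let $\Omega$ be the unit disc, $\nu_o=1$, $f=0$ and $y_e=0$. In polar coordinates $(r,\vartheta)$, the Stokes eigenfunctions have the stream functions
\[
\big(J_n(\mu r)-J_n(\mu)r^n\big)\cos n\vartheta,\qquad \big(J_n(\mu r)-J_n(\mu)r^n\big)\sin n\vartheta,\qquad J_{n+1}(\mu)=0,
\]
and the eigenvalues $-\mu^2$. Their wall shears are the same nonzero multiple of $\cos n\vartheta$ and $\sin n\vartheta$. The first Bessel zeros of positive integer order are
\[
j_{1,1}\approx3.83,\ \ j_{2,1}\approx5.14,\ \ j_{3,1}\approx6.38,\ \ j_{1,2}\approx7.02,\ \ j_{4,1}\approx7.59,\ \ j_{2,2}\approx8.42,\ \ j_{5,1}\approx8.77 .
\]
Take $\gamma=j_{2,2}^2$. The eigenvalues $-j_{1,1}^2$ and $-j_{1,2}^2$ are simple, and the other four in $\Pi$ are double. So $K=2$, and (c) holds on every arc.

Consider any wall law with two channels. At a double eigenvalue $\lambda$, with real orthonormal eigenfunctions $\varphi_1,\varphi_2$,
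\[
\fd(\lambda)=\lim_{s\to\lambda}\frac{\chi_N(s)}{(s-\lambda)^2}\cdot\det\sum_{l=1}^2\ell_c(\varphi_l)\ell_b(\varphi_l)^T .
\]
The eigenvalues $-j_{2,1}^2$ and $-j_{2,2}^2$ both have $n=1$, so their two matrices are positive multiples of each other. The limit has the sign of $(\lambda+j_{1,1}^2)(\lambda+j_{1,2}^2)$, which is negative at the first eigenvalue and positive at the second. Hence the real function $\fd$ vanishes somewhere in $[-j_{2,2}^2,-j_{2,1}^2]\subset\Pi$, and the law fails. \qed

\section{Unique continuation and multiplicity of Oseen eigenfunctions for a generic force. Proof of Theorem \ref{C}}\label{S6}

In this section $\Gamma$ is smooth and we are in the wall case. Profiles are smooth, tangential, compactly supported in $\Gt$, and may be complex. We let $y$ vary in $\cY$ and write $\cA(y)$ for the Oseen operator about $y$.

\begin{thm}\label{generic}
For every $\gamma$ and $\Gt$, the following subsets of $\cY$ are closed and nowhere dense.
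\begin{itemize}
\item[$Z_1$:] some eigenfunction $\psi$ of $\cA_*(y)$ with eigenvalue in $\Pi$ has $\partial_\nu\psi=0$ on $\Gt$;
\item[$Z_2$:] some nonzero $w\in W_N$ has $\partial_\nu w=0$ on $\Gt$;
\item[$Z_3$:] some eigenvalue of $\cA(y)$ in $\Pi$ has geometric multiplicity at least two.
\end{itemize}
\end{thm}

\subsection{Three facts about expansions at the wall}

Put $E(\psi)=\nabla\psi+\nabla\psi^T$. For a tangential field $\beta$ on $\Gamma$, let $E_\Gamma(\beta)$ be the analogous surface tensor. In normal coordinates $(x',\rho)$, a vector field $V$ has covariant components $V_a$, $V_\rho$. Let $\mathcal C(V)$ be the tangential field with covariant components $\partial_\rho V_a-\partial_aV_\rho$. It vanishes if $V$ is curl-free.

\begin{lemma}\label{jet}
Let $\psi=\rho^i\beta+O(\rho^{i+1})$ and $w=\rho^j\alpha+O(\rho^{j+1})$ be smooth and solenoidal near $\Gt$, with $\alpha,\beta$ tangential and $i+j\ge1$. Then $\mathcal C(E(\psi)w)=\rho^{i+j-1}\cB_{ij}(\beta,\alpha)+O(\rho^{i+j})$, where
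\[
\cB_{ij}(\beta,\alpha)=(i+j)\Big[E_\Gamma(\beta)\alpha-\frac{i}{j+1}\,\beta\dv_\Gamma\alpha\Big]-i\,\nabla_\Gamma(\alpha\cdot\beta).
\]
\end{lemma}

\begin{proof}
The tangential block of $E(\psi)$ is $\rho^iE_\Gamma(\beta)+O(\rho^{i+1})$. Its mixed block is $i\rho^{i-1}\beta+O(\rho^i)$, and its normal entry is $O(\rho^i)$. Since $\dv w=0$,
\[
w\cdot\nabla\rho=-\frac{\rho^{j+1}}{j+1}\dv_\Gamma\alpha+O(\rho^{j+2}).
\]
So the tangential part of $E(\psi)w$ is $\rho^{i+j}$ times the bracket, up to $O(\rho^{i+j+1})$. Its normal part is $i\rho^{i+j-1}\alpha\cdot\beta+O(\rho^{i+j})$. Now differentiate.
\end{proof}

When $j\ge1$, the leading coefficient $\alpha$ of a solenoidal field is automatically tangential.

\begin{lemma}\label{third}
If $y$ is smooth, no eigenfunction of $\cA(y)$ or $\cA_*(y)$ is $O(\rho^3)$ near $\Gt$.
\end{lemma}

\begin{proof}
The equation would give $\nabla\pi=0$ on $\Gt$. Subtract a constant from $\pi$, and extend the eigenfunction, $\pi$ and $y$ by zero across a small connected piece of $\Gt$. We get a solution in a larger domain that vanishes on an open set, contrary to Theorem \ref{UC}.
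\end{proof}

\begin{lemma}\label{local}
A differential operator that vanishes on a subspace of finite codimension of the smooth tangential fields compactly supported in $\Gt$ is zero on $\Gt$.
\end{lemma}

\begin{proof}
If it is nonzero, test fields with disjoint supports show that it has infinite rank.
\end{proof}

\subsection{Proof of Theorem \ref{generic}}

\step{Step 1: setting.} Given $y_1\in\cY$, take a contour that encloses exactly the eigenvalues of $\cA(y_1)$ in $\Pi$. For $y$ near $y_1$, it avoids the spectrum and encloses all eigenvalues of $\cA(y)$ in $\Pi$, possibly with some others. The corresponding spectral subspaces $W(y)$ and $W^*(y)$ have constant dimension and depend smoothly on $y$ in $W^{2,q}\subset C^1(\overline\Omega)$. If one of the three defects is absent at $y_1$, it is absent from these subspaces for nearby $y$. So each $Z_i$ is closed.

Suppose that $y_1$ is an interior point of $Z_i$. Then the defect occurs in $W(y)$ or $W^*(y)$ for all $y$ in an open set $\cO$. We shall shrink $\cO$ using the following fact: the kernels of a smooth family of linear maps on a finite dimensional space form a smooth bundle on the open set where their dimension is least. Also, smooth fields are dense in $\cY$, and for smooth $y$ all fields below are smooth up to $\Gamma$.

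\step{Step 2: first variations.} Let $y\in\cO$ be smooth and let $h\in C_c^\infty(\Omega)$ be real and solenoidal. A dot denotes the derivative along $y+\epsilon h$ at $\epsilon=0$. Integration by parts gives
\begin{equation}\label{dA}
\ip{\dot\cA w}{\psi}=\ip{h}{E(\psi)w}.
\end{equation}
Let $w(\epsilon)\in W(y+\epsilon h)$ be differentiable, with $w(0)=w$, and let $\ell_c=0$ on $W(y)$. The derivative of the Riesz projection is $\frac1{2\pi i}\oint R\dot\cA R\,ds$. Modulo $W(y)$, the field $\dot w$ equals this operator applied to $w$. By \eqref{green} and \eqref{dA},
\begin{equation}\label{var}
\ell_c(\dot w)=\ip{h}{V},\qquad V=\frac1{2\pi i}\oint E(X_c^*(s))R(s)w\,ds .
\end{equation}
Since $\ell_c=0$ on $W(y)$, the function $X_c^*$ is holomorphic inside the contour. If $w$ is an eigenfunction with eigenvalue $\lambda$, then $V=E(X_c^*(\lambda))w$.

In the same way, let $\psi(\epsilon)\in W^*(y+\epsilon h)$, where $\psi=\psi(0)$ is an eigenfunction with eigenvalue $\lambda$, and let $\ell_b=0$ on $W^*(y)$. Then
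\begin{equation}\label{var*}
\ell_b(\dot\psi)=\ip{h}{E(\psi)X_b(\lambda)}.
\end{equation}
Recall that a field orthogonal to all such $h$ is curl-free. When we compute principal symbols, we replace $\nabla_\Gamma$ by a real tangent vector $\xi$.

\step{Step 3: the set $Z_1$.} Let $U(y)$ consist of those $\psi\in W^*(y)$ with $\partial_\nu\cA_*^j\psi=0$ on $\Gt$ for $0\le j<\dim W^*(y)$. It is a nonzero invariant subspace. Shrink $\cO$ so that $U$ is a smooth bundle. Choose a smooth $y\in\cO$ and an eigenfunction $\psi=\rho^2\beta+O(\rho^3)$ in $U(y)$, and extend $\psi$ to a section of $U$.

The left side of \eqref{var*} vanishes, so $E(\psi)X_b(\lambda)$ is curl-free. By Lemma \ref{jet}, $\cB_{20}(\beta,b)=0$ for all $b$ in a subspace of finite codimension. By Lemma \ref{local} it vanishes for all $b$. For $|\xi|=1$, the symbol of this operator, applied to $\xi$ and paired with $\xi$, is $-6\beta\cdot\xi$. Hence $\beta=0$ on $\Gt$, contrary to Lemma \ref{third}.

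\step{Step 4: the set $Z_2$.} Now let $U(y)=\{w\in W(y):\partial_\nu w=0\text{ on }\Gt\}\ne0$. Again arrange that $U$ is a smooth bundle, and fix a smooth $y$. Let $w\in U(y)$, and near $\Gt$ write
\[
w=\rho^2\alpha+O(\rho^3),\qquad Aw=\rho\,\alpha_1+O(\rho^2).
\]
We shall prove that $\alpha=\alpha_1=0$. Then $U(y)$ is invariant, so it contains an eigenfunction, and this contradicts Lemma \ref{third}.

If $\ell_c=0$ on $W(y)$, the field $V$ in \eqref{var} is curl-free. Insert in it the expansion
\[
X_c^*(s)=x_c^*-\zeta A_*^{-1}x_c^*+\zeta^2R_*(s)A_*^{-1}x_c^*.
\]
This gives
\[
V=E(x_c^*)w+E(A_*^{-1}x_c^*)Aw+\frac1{2\pi i}\oint\zeta^2E\big(R_*(s)A_*^{-1}x_c^*\big)R(s)w\,ds .
\]
By Lemma \ref{jet}, the vanishing of the coefficient of $\rho$ in $\mathcal C(V)$ reads
\begin{equation}\label{key}
2E_\Gamma(c)\alpha+\cB_{11}(\mathsf Dc,\alpha_1)+\mathsf Rc=0\quad\text{on }\Gt,\qquad \mathsf Dc=\partial_\rho A_*^{-1}x_c^*|_\Gamma .
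\end{equation}
Here $\mathsf Rc$ is the contour integral of the corresponding terms $\cB_{11}$. The map $c\mapsto x_c^*$ is bounded from $H^{1/2}(\Gamma)$ to $H^1(\Omega)$, and each resolvent gains two derivatives. Hence
\[
\mathsf D:H^{1/2}(\Gamma)\to H^{3/2}(\Gamma),\qquad \mathsf R:H^{1/2}(\Gamma)\to H^{5/2}(\Gamma)
\]
are bounded.

Let $\eta,\eta'$ be profiles, and let $\phi$ be real and smooth, with $\xi=\nabla_\Gamma\phi\ne0$ on their supports. Put $c_n=e^{in\phi}\eta$. The restriction of $\ell_{c_n}$ to $W(y)$ is $O(n^{-\infty})$. We can cancel it by an $O(n^{-\infty})$ combination of finitely many fixed profiles. So \eqref{key} holds for $c_n$ up to $O(n^{-\infty})$.

Pair it with $e^{-in\phi}\eta'$ and integrate by parts in the middle term. We have $\|c_n\|_{H^{1/2}}=O(n^{1/2})$. For $t\ge0$, a fixed smooth field supported in $\operatorname{supp}\eta'$, multiplied by $e^{-in\phi}$, has $H^{-t}$ norm $O(n^{-t})$. We find
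\begin{equation}\label{osc}
2\int_\Gamma e^{-in\phi}\eta'\cdot E_\Gamma(c_n)\alpha+in\int_\Gamma e^{-in\phi}\,\mathsf Dc_n\cdot\Sigma^T\eta'=O(n^{-1}),
\end{equation}
where $\Sigma\beta=2(\xi\cdot\alpha_1)\beta+(\alpha_1\cdot\beta)\xi$. The second term in \eqref{osc} is $O(1)$. The first is
\[
2in\int_\Gamma\big[(\xi\cdot\alpha)\eta+(\alpha\cdot\eta)\xi\big]\cdot\eta'+O(1).
\]
Hence this integral vanishes. Taking $\eta$ parallel to $\xi$, and varying $\phi$ and $\eta'$, we get $\alpha=0$ on $\Gt$.

Suppose that $\alpha_1\not\equiv0$ on $\Gt$. Choose $\phi$ and $\eta\ne0$ with $\xi\cdot\alpha_1\ne0$ on $\operatorname{supp}\eta$. The eigenvalues of $\Sigma$ belong to $\{2\xi\cdot\alpha_1,\,3\xi\cdot\alpha_1\}$, so we can solve $\Sigma^T\eta'=\bar\eta$. Then \eqref{osc} and \eqref{green} give
\begin{equation}\label{small}
\ip{\overline{x_{c_n}}}{x^*_{c_n}}=\nu_o\int_\Gamma\mathsf Dc_n\cdot\bar c_n=O(n^{-2}).
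\end{equation}
Put $x_n^0=x^0_{c_n}$. By \eqref{A2}, $\|\eta\|^2_{L^2(\Gamma)}\le Cn^{1/2}\|x_n^0\|$. By the Stokes version of \eqref{green}, $\ip{x_n^0}{h}=O(n^{-\infty})$ for smooth $h\in L^2_\sigma$. So $x_n^0/\|x_n^0\|\rightharpoonup0$.

By \eqref{resid}, $x_{c_n}-x_n^0$ is the image of $x_n^0$ under the transpose of the compact operator $-P(L_e^*-\gamma)A_*^{-1}$. It is therefore $o(\|x_n^0\|)$. The same holds for $x^*_{c_n}-x_n^0$. Consequently
\[
|\ip{\overline{x_{c_n}}}{x^*_{c_n}}|=(1+o(1))\|x_n^0\|^2\ge\frac1{Cn},
\]
which contradicts \eqref{small}. Hence $\alpha_1=0$.

\step{Step 5: the set $Z_3$.} Shrink $\cO$ so that the number of distinct enclosed eigenvalues is maximal. They are then locally smooth functions of $y$. Shrink again so that their eigenspaces are smooth bundles. One of them, for the eigenvalue $\lambda(y)$, has dimension at least two. After further shrinking, we can choose eigenfunctions $\psi(y)$ of $\cA_*$ and $\varphi(y)$ of $\cA$ for $\lambda(y)$, depending smoothly on $y$, with $\ip{\varphi}{\psi}=0$.

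Put $\alpha=\partial_\rho\varphi|_\Gamma$ and $\beta=\partial_\rho\psi|_\Gamma$. Apply Step 4, and then Step 3 on a patch where $\alpha\ne0$, both with a larger $\gamma$. We may thus assume that, for $y\in\cO$, the fields $\alpha$ and $\beta$ are both nonzero at some point of $\Gt$.

Differentiate $\cA\varphi=\lambda\varphi$ and pair with $\psi$. By \eqref{dA}, $\ip{h}{E(\psi)\varphi}=\dot\lambda\ip\varphi\psi=0$. So $\cB_{11}(\beta,\alpha)=0$ for every smooth $y\in\cO$.

Fix such a $y$. For a profile $\eta$, define profiles $b$ and $c$ by requiring, for all tangential $\beta'$ and $\alpha'$,
\[
\int_\Gamma\cB_{11}(\beta',\alpha)\cdot\eta=\int_\Gamma\beta'\cdot b,\qquad
\int_\Gamma\cB_{11}(\beta,\alpha')\cdot\eta=\int_\Gamma\alpha'\cdot c .
\]
They are first order differential expressions in $\eta$. Differentiating $\cB_{11}(\beta,\alpha)=0$ along $y+\epsilon h$ gives $\ell_b(\dot\psi)+\ell_c(\dot\varphi)=0$. For $\eta$ in a subspace of finite codimension, both \eqref{var} and \eqref{var*} apply. Then $E(\psi)X_b(\lambda)+E(X_c^*(\lambda))\varphi$ is curl-free. By Lemmas \ref{jet} and \ref{local}, the second order operator
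\[
\eta\longmapsto\cB_{10}(\beta,b)+\cB_{01}(c,\alpha)
\]
vanishes on $\Gt$.

Evaluate its principal symbol at $\eta=\xi$, $|\xi|=1$. The symbols of $b$ and $c$ are
\[
b=-2(\alpha\cdot\xi)\xi-\alpha,\qquad c=(\beta\cdot\xi)\xi+\beta .
\]
Pairing the result with $\xi$ gives
\[
0=-(\beta\cdot\xi)(b\cdot\xi)-b\cdot\beta+(\alpha\cdot\xi)(c\cdot\xi)+c\cdot\alpha=8(\alpha\cdot\xi)(\beta\cdot\xi)+2\,\alpha\cdot\beta .
\]
Summing over an orthonormal tangent basis gives $\alpha\cdot\beta=0$. Then $(\alpha\cdot\xi)(\beta\cdot\xi)=0$ for all $\xi$. So at each point of $\Gt$ either $\alpha=0$ or $\beta=0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{C}}

The map $\mathcal N:\cY\to L^q_\sigma$, $\mathcal N(y)=P(-\nu_o\Delta y+(y\cdot\nabla)y)$, is a smooth compact perturbation of an isomorphism. By the energy estimate and Stokes regularity, preimages of bounded sets are bounded. So $\mathcal N$ is proper and Fredholm of index zero. By the Sard-Smale theorem \cite{Sm}, its regular values are dense. The preimage of a small neighborhood of a regular value is a finite union of open sets, on each of which $\mathcal N$ is a diffeomorphism. Hence each $\mathcal N(Z_i)$ is closed and nowhere dense. So is its preimage under the open map $P:L^q(\Omega)\to L^q_\sigma$.

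Remove these sets of forces for $i=1,2,3$, for all integers $\gamma\ge1$, and for all patches in a countable base of $\Gamma$. What remains is a dense $G_\delta$. For such a force, every equilibrium has $K\le1$ and satisfies (H$_*$) and (I), for every rate and every patch. Proposition \ref{sizeK} and Theorem \ref{descent} give a stabilizing wall law with one channel. \qed

\section{Well-posedness and exponential decay of the nonlinear closed loop problem. Proof of Theorem \ref{D}}\label{S7}

Put $z=y-y_e$, $z_0=y_0-y_e$ and $\sigma=\frac12(1-\frac dr)$. Set $(\bar q,\vartheta)=(d,0)$, $(q,0)$ or $(q,1-\frac1p)$, according as $\cX=L^d_\sigma$, $L^q_\sigma$ or $\Bt$. Thus $\vartheta<\frac1{2q}$.

\step{Step 1: linear estimates.} By \eqref{res}, $\BA$ and $\BA_*$ generate mutually transposed analytic semigroups of type less than $-\gamma$ on all the spaces $L^{r_1}_\sigma$ \cite{Lu}. They are strongly continuous, since these spaces are reflexive. By \eqref{res} and the Gagliardo-Nirenberg inequality, both satisfy
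\begin{equation}\label{LpLq}
\|e^{t\BA}h\|_{W^{j,r_2}}\le Ct^{-\frac j2-\frac d2(\frac1{r_1}-\frac1{r_2})}e^{-\gamma t}\|h\|_{r_1},\qquad j=0,1,\quad 1<r_1\le r_2<\infty .
\end{equation}
We have $\|\psi\|_{B^{2\sigma}_{r',1}}\le C\|\psi\|_{r'}^{1-2\sigma}\|\psi\|_{W^{1,r'}}^{2\sigma}$. Applying this to $\psi=e^{t\BA_*}h$ gives, by duality,
\begin{equation}\label{crit}
\|e^{t\BA}z_0\|_r\le Ct^{-\sigma}e^{-\gamma t}[z_0]_r .
\end{equation}

Next we claim that $\Bt=(L^q_\sigma,\mathcal D(\BA))_{1-1/p,\,p}$. For a collar law this is \eqref{besov}. For a wall law, the inclusion $\supset$ holds because $\mathcal D(\BA)\subset W^{2,q}\cap L^q_\sigma$. For the converse, put $\varsigma=\frac12+\frac1{2q}$. In \eqref{krein}, write $\ip{h}{X^*_c(s)}=\ell_c(R(s)h)$. Then \eqref{bounds}, \eqref{infty} and \eqref{A2} give, for large real $s$ and $h\in\mathcal D(\cA)$,
\[
\|\BA(s-\BA)^{-1}h\|_q\le Cs^{-\varsigma}\|h\|_q^{1-\varsigma}\|h\|_{W^{2,q}}^{\varsigma}.
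\]
Thus $(L^q_\sigma,\mathcal D(\cA))_{\varsigma,1}\subset(L^q_\sigma,\mathcal D(\BA))_{\varsigma,\infty}$, and reiteration gives the claim.

Here \eqref{infty} holds for the wall laws of Theorems \ref{B} and \ref{C} by construction. It also holds along the real axis for any stabilizing wall law, once the law is written with linearly independent $b_j$ and linearly independent $c_j$. Indeed, \eqref{bounds} gives $\|X_b\xi\|_{H^1}\le Cs^{1/4}|\xi|$, so \eqref{A2} gives $\|X_b\xi\|\ge C^{-1}s^{-1/4}|\xi|$. The same is true of $X^*_c$. Now \eqref{krein} and \eqref{res} with $r=2$ imply \eqref{infty}.

By the claim and interpolation, $e^{t\BA}$ is strongly continuous on $\cX$. Moreover $\|e^{t\BA}h\|_{\cX}\le Ct^{-\vartheta}e^{-\gamma t}\|h\|_{\bar q}$, and
\begin{equation}\label{lin}
\|e^{\,\cdot\,\BA}z_0\|_{\mathcal E}\le C\|z_0\|_{\cX},\qquad \|w\|_{\mathcal E}:=\sup_{t>0}e^{\gamma t}\big(\|w(t)\|_{\cX}+t^{\frac12-\vartheta}\|w(t)\|_{W^{1,\bar q}}\big).
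\end{equation}

\step{Step 2: fixed point in the critical class.} Let $\cK$ be the Banach space of $z\in C((0,\infty);L^r_\sigma)$ with $t^\sigma\|z(t)\|_r\to0$ as $t\to0$ and with finite norm $\|z\|_{\cK}=\sup_{t>0}t^\sigma e^{\gamma t}\|z(t)\|_r$. A mild solution is a solution of
\[
z=e^{t\BA}z_0+\mathcal T(z,z),\qquad \mathcal T(z,w)(t)=-\int_0^te^{(t-\tau)\BA}P[(z\cdot\nabla)w](\tau)\,d\tau .
\]
The integrand is defined by
\[
\ip{e^{t\BA}P(z\cdot\nabla)w}{h}=-\ip{w}{(z\cdot\nabla)e^{t\BA_*}h}.
\]
There is no boundary term, because $z\cdot\nu=0$. By \eqref{LpLq} for $\BA_*$, its $L^r$ norm is at most $Ct^{\sigma-1}e^{-\gamma t}\|z\|_r\|w\|_r$. Since $\int_0^t(t-\tau)^{\sigma-1}\tau^{-2\sigma}d\tau=Ct^{-\sigma}$, we get
\[
\|\mathcal T(z,w)\|_{\cK}\le C\|z\|_{\cK}\|w\|_{\cK}.
\]
As $z_0\in L^d_\sigma$, density and \eqref{crit} show that $e^{t\BA}z_0\in\cK$, with norm at most $C\varepsilon$. For small $\varepsilon$, the contraction principle gives a solution with $\|z\|_{\cK}\le C\varepsilon$. The same bilinear estimate on short time intervals gives uniqueness.

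\step{Step 3: decay in $\cX$.} Let $1/r_1=1/r+1/\bar q<1$. Then
\[
\|(z\cdot\nabla)w(\tau)\|_{r_1}\le\tau^{\vartheta-\frac12-\sigma}e^{-2\gamma\tau}\|z\|_{\cK}\|w\|_{\mathcal E}.
\]
The operator $e^{\gamma t}e^{t\BA}$ maps $L^{r_1}_\sigma$ to $\cX$ with norm at most $Ct^{\sigma-\frac12-\vartheta}$, and to $W^{1,\bar q}$ with norm at most $Ct^{\sigma-1}$. Both resulting Beta integrals converge, and
\[
\|\mathcal T(z,w)\|_{\mathcal E}\le C\|z\|_{\cK}\|w\|_{\mathcal E}.
\]
For small $\varepsilon$, the Neumann series for the linear equation $w=e^{t\BA}z_0+\mathcal T(z,w)$ converges in both norms. Its sum is $z$. With \eqref{lin}, this proves \eqref{decay}. The same estimate on $(0,t)$ shows that $\mathcal T(z,z)(t)\to0$ in $\cX$ as $t\to0$.

\step{Step 4: regularity.} For $t>0$, $z$ is locally bounded in $W^{1,d}$. So $(z\cdot\nabla)z$ is locally bounded in $L^{r_1}$ for every $r_1<d$. By \eqref{LpLq} and analyticity, $z$ is locally H\"older continuous with values in $W^{1,q}\subset L^\infty$. Then $(z\cdot\nabla)z$ is locally H\"older continuous in $L^q$. Hence $z\in C((0,\infty);\mathcal D(\BA))\cap C^1((0,\infty);L^q_\sigma)$ by \cite[Chapter 4]{Lu}. In particular the feedback law holds for each $t>0$, and the pressure is recovered by applying $I-P$.

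Finally, take a collar law and $\cX=\Bt$. From $\|z\|_\infty\le C\|z\|_q^{1-d/q}\|z\|_{W^{1,q}}^{d/q}$ we obtain
\[
\|(z\cdot\nabla)z\|_q\le Ct^{-(\frac12-\vartheta)(1+\frac dq)}e^{-2\gamma t}\|z_0\|^2_{\cX},\qquad \Big(\frac12-\vartheta\Big)\Big(1+\frac dq\Big)<1-\vartheta=\frac1p .
\]
So $(z\cdot\nabla)z$ belongs to $L^p(0,\infty;L^q)$, and so do $L_ez$ and $u$. Maximal regularity for the Stokes operator gives the last assertion. \qed

\appendix
\section{Known results on the Stokes and Oseen systems used above}\label{App}

\noindent\textbf{(a) Resolvent estimates.} On a bounded $C^2$ domain and for $1<r<\infty$, the Stokes resolvent satisfies the sectorial $L^r$ and $W^{2,r}$ estimates \cite{FS}. The perturbation $L_e$ is of first order with bounded coefficients. Hence, for large $s\in\Pi$,
\begin{equation}\label{A1}
|s|\|R(s)h\|_r+\|R(s)h\|_{W^{2,r}}\le C\|h\|_r,
\end{equation}
and likewise for $R_*$, locally uniformly in $y_e\in\cY$. The spectrum is discrete, is independent of $r$, and meets $\Pi$ in a finite set. The operators $\cA$ and $\cA_*$ have the same eigenvalues, with the same multiplicities. For the stationary Stokes estimates with boundary data, including those of higher order in smooth domains, see \cite[Chapter IV]{Ga}.

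\smallskip\noindent\textbf{(b) Traces and pressure.} The multiplicative trace inequalities are
\begin{equation}\label{A2}
\|w\|^2_{L^2(\Gamma)}\le C\|w\|\,\|w\|_{H^1},\qquad \|\nabla w\|_{L^r(\Gamma)}\le C\|w\|_r^{\frac12-\frac1{2r}}\|w\|_{W^{2,r}}^{\frac12+\frac1{2r}} .
\end{equation}
Let $O$ be bounded and star-shaped with respect to a ball, and let $\int_O\pi=0$. Then \cite[Section III.3]{Ga}
\begin{equation}\label{A3}
\|\pi\|_{L^2(O)}\le C\sup\Big\{\Big|\int_O\pi\dv\psi\Big|:\ \psi\in H_0^1(O),\ \|\nabla\psi\|_{L^2(O)}\le1\Big\},
\end{equation}
where $C$ depends only on $d$ and on the ratio of the diameters of $O$ and of the ball.

\smallskip\noindent\textbf{(c) Interpolation and maximal regularity.} The identity \eqref{besov} is \cite[Theorem 3.4]{Am}, in the form used in \cite[(1.15b)]{LPT}. The Stokes problem with zero boundary data, force in $L^p(0,\infty;L^q)$ and initial value in \eqref{besov} has its solution in $L^p(0,\infty;W^{2,q})\cap W^{1,p}(0,\infty;L^q_\sigma)$ \cite{Fr}.

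\smallskip\noindent\textbf{(d) Interior unique continuation.} For the following result see \cite{FL}, \cite{Re}, \cite{Tr} and \cite{BaTa}.

\begin{thm}\label{UC}
Let $O\subset\mathbb R^d$ be open and connected, let $y_e\in W^{1,\infty}(O)$ be solenoidal, and let $L$ be $L_e$ or $L_e^*$. Suppose $(w,\pi)\in H^2_{loc}\times H^1_{loc}$ solves $(\lambda-\nu_o\Delta+L)w+\nabla\pi=0$, $\dv w=0$ in $O$. If $w$ vanishes on a nonempty open subset, then $w\equiv0$.
\end{thm}

\begin{thebibliography}{H-H-L-Z}
\small
\bibitem[Am]{Am} H. Amann, On the strong solvability of the Navier-Stokes equations, \textit{J. Math. Fluid Mech.} 2 (2000), 16--98.
\bibitem[Ba-Ta]{BaTa} M. Badra, T. Takahashi, On the Fattorini criterion for approximate controllability and stabilizability of parabolic systems, \textit{ESAIM Control Optim. Calc. Var.} 20 (2014), 924--956.
\bibitem[B-L-K]{BLK} A. Balogh, W.-J. Liu, M. Krstic, Stability enhancement by boundary control in 2-D channel flow, \textit{IEEE Trans. Automat. Control} 46 (2001), 1696--1711.
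\bibitem[B-L]{BL} V. Barbu, I. Lasiecka, The unique continuation property of eigenfunctions to Stokes-Oseen operator is generic with respect to the coefficients, \textit{Nonlinear Anal.} 75 (2012), 4384--4397.
\bibitem[B-L-T]{BLT} V. Barbu, I. Lasiecka, R. Triggiani, Tangential boundary stabilization of Navier-Stokes equations, \textit{Mem. Amer. Math. Soc.} 181 (2006).
\bibitem[B-T]{BT} V. Barbu, R. Triggiani, Internal stabilization of Navier-Stokes equations with finite-dimensional controllers, \textit{Indiana Univ. Math. J.} 53 (2004), 1443--1494.
\bibitem[Be-H]{BH} M. Bebendorf, W. Hackbusch, Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients, \textit{Numer. Math.} 95 (2003), 1--28.
\bibitem[Ca]{Ca} M. Cannone, A generalization of a theorem by Kato on Navier-Stokes equations, \textit{Rev. Mat. Iberoamericana} 13 (1997), 515--541.
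\bibitem[C-K-L]{CKL} Y. Chitour, D. Kateb, R. Long, Generic properties of the spectrum of the Stokes system with Dirichlet boundary condition in $\mathbb R^3$, arXiv:1303.4358.
\bibitem[Cu]{Cu} R. F. Curtain, Finite dimensional compensators for parabolic distributed systems with unbounded control and observation, \textit{SIAM J. Control Optim.} 22 (1984), 255--276.
\bibitem[F-L]{FL} C. Fabre, G. Lebeau, Prolongement unique des solutions de l'\'equation de Stokes, \textit{Comm. Partial Differential Equations} 21 (1996), 573--596.
\bibitem[F-S]{FS} R. Farwig, H. Sohr, Generalized resolvent estimates for the Stokes system in bounded and unbounded domains, \textit{J. Math. Soc. Japan} 46 (1994), 607--643.
\bibitem[F-T]{FT} C. Foias, R. Temam, Structure of the set of stationary solutions of the Navier-Stokes equations, \textit{Comm. Pure Appl. Math.} 30 (1977), 149--164.
\bibitem[Fr]{Fr} A. Fr\"ohlich, The Stokes operator in weighted $L^q$-spaces II: weighted resolvent estimates and maximal $L^p$-regularity, \textit{Math. Ann.} 339 (2007), 287--316.
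\bibitem[Ga]{Ga} G. P. Galdi, \textit{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem[H-H-Z]{HHZ} X. He, W. Hu, Y. Zhang, Observer-based feedback boundary stabilization of the Navier-Stokes equations, \textit{Comput. Methods Appl. Mech. Engrg.} 339 (2018), 542--566.
\bibitem[H-H-L-Z]{HHLZ} F. Huang, J. Huang, Z. Liu, Y. Zhuo, Optimal numbers of actuators and outputs for semiglobal stabilization of the three-dimensional Navier-Stokes equations, arXiv:2612.44243.
\bibitem[H-L-Z-Z]{HLZZ} F. Huang, Z. Liu, P. Zhang, Y. Zhuo, Global controllability of the Navier-Stokes equations with a scalar control, arXiv:2612.48905.
\bibitem[Ka]{Ka} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\mathbb R^m$, with applications to weak solutions, \textit{Math. Z.} 187 (1984), 471--480.
\bibitem[L-P-T]{LPT} I. Lasiecka, B. Priyasad, R. Triggiani, Uniform stabilization of 3D Navier-Stokes equations in critical Besov spaces with finite dimensional, tangential-like boundary, localized feedback controllers, arXiv:2011.03825. Published, with a modified title, in \textit{Arch. Ration. Mech. Anal.} 241 (2021). Numbering refers to the arXiv version.
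\bibitem[L-T.1]{LT1} I. Lasiecka, R. Triggiani, Stabilization of Neumann boundary feedback of parabolic equations: the case of trace in the feedback loop, \textit{Appl. Math. Optim.} 10 (1983), 307--350.
\bibitem[L-T.2]{LT2} I. Lasiecka, R. Triggiani, Stabilization to an equilibrium of the Navier-Stokes equations with tangential action of feedback controllers, \textit{Nonlinear Anal.} 121 (2015), 424--446.
\bibitem[Lu]{Lu} A. Lunardi, \textit{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
\bibitem[Re]{Re} R. Regbaoui, Strong unique continuation for Stokes equations, \textit{Comm. Partial Differential Equations} 24 (1999), 1891--1902.
\bibitem[Sm]{Sm} S. Smale, An infinite dimensional version of Sard's theorem, \textit{Amer. J. Math.} 87 (1965), 861--866.
\bibitem[Tr]{Tr} R. Triggiani, Unique continuation from an arbitrary interior subdomain of the variable-coefficient Oseen equation, \textit{Nonlinear Anal.} 71 (2009), 4967--4976.
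\bibitem[Za]{Za} J. Zabczyk, \textit{Mathematical Control Theory: An Introduction}, Birkh\"auser, 1992.
\end{thebibliography}

\end{document}
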